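\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Conv}{\mathrm{Conv}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\V}{\mathbf V}
\newcommand{\pt}{_{\geq\{0\}}}

\begin{document}

\title{On the identities of lattices of convex sets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of G.\,M.\,Bergman separates, by explicit identities, the
lattice of convex subsets of $\R^n$ containing the origin from the
lattices of all convex subsets of $\R^{n-1}$ and of $\R^n$, for $n>1$.
We give a short, self-contained proof.
Both of the counterexamples it needs are read off from one family of
cones, defined by sign conditions on the coordinates.
That family also settles half of a question of Bergman's about lattices
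of cones, and the whole argument is valid over any totally ordered
division ring.
\end{abstract}

\maketitle

\section{Notation and background.}\label{S.intro}

We write $\Conv(\R^n)$ for the lattice formed by the convex sets in
$\R^n$, the empty set included.
Meet is intersection, and join is the convex hull of the union.
The members containing $0$ form a sublattice $\Conv(\R^n)\pt$.
The variety generated by a lattice $L$ is written $\V(L)$.

By a \emph{cone} we mean a set that contains $0$ and is closed under
addition and under multiplication by elements of $\R_+=[0,\infty)$.
If $a$ and $b$ are cones, then $a+b$ is a cone containing both, and each
of its points $s+t$ is the midpoint of $2s\in a$ and $2t\in b$.
Thus $a\vee b=a+b$, and the cones form a sublattice $\Cone(\R^n)$ of
$\Conv(\R^n)\pt$.

Huhn \cite{Huhn} proved that $\Conv(\R^n)$ is $(n{+}1)$-distributive
but not $n$-distributive, and Libkin \cite{Libkin} studied the
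connection between these laws and Carath\'eodory's Theorem in a wider
class of lattices.
Bergman \cite[Theorem~8]{Bergman} inserted the lattices $\Conv(\R^n)\pt$
into Huhn's sequence, and found an identity that completes the
separation of the resulting varieties.
His result is Theorem~\ref{T.main} below.
(References to \cite{Bergman} use the numbering of the arXiv version.)

The difficult step is to show that Bergman's identity \emph{fails} where
it should.
In \cite{Bergman}, the only earlier proof we know, this step is prepared
by general criteria for the strictness of certain lattice inequalities
(Lemmas~5 and~6 there).
These are applied to an example whose lattice terms are not computed, but
are estimated through a homomorphism onto the convex subsets of a
hyperplane.
Our contribution is a different example, Lemma~\ref{L.fail}, in which the
terms can be evaluated at sight, so that the criteria and the
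homomorphism both drop out.
The material of \S\ref{S.chain} is standard, and is proved in full so
that nothing beyond elementary linear algebra need be quoted.

\section{The lattices and the identities.}\label{S.chain}

The varieties to be compared are
\begin{equation}\label{e.chain}
\begin{split}
\V(\Conv(\R^0)\pt)&\subseteq\V(\Conv(\R^0))
\subseteq\V(\Conv(\R^1)\pt)\\
&\subseteq\V(\Conv(\R^1))\subseteq\V(\Conv(\R^2)\pt)\subseteq\cdots.
\end{split}
\end{equation}
Half of these inclusions come from sublattices, and the other half from
the usual device of homogenization.

\begin{lemma}[cf.\ {\cite[Lemma~1 and \S6]{Bergman}}]\label{L.embed}
For $n\geq 0$, the lattice $\Conv(\R^n)$ embeds in $\Cone(\R^{n+1})$,
hence in $\Conv(\R^{n+1})\pt$.
\end{lemma}

\begin{proof}
The map $x\mapsto\{0\}\cup\{\lambda(p,1)\mid\lambda>0,\ p\in x\}$
is an order isomorphism from $\Conv(\R^n)$ onto the set of subcones of
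the cone $\{0\}\cup\{t\mid t_{n+1}>0\}$.
Its inverse takes the section at height $t_{n+1}=1$.
The subcones of a given cone form a sublattice of $\Cone(\R^{n+1})$.
\end{proof}

\begin{definition}[Huhn, Bergman]\label{D.ids}
Let $n\geq 1$.
Given variables $x,y_1,\dots,y_{n+1},z$, put
$$\textstyle
Y_i=\bigvee_{j\neq i}y_j,\qquad
u=x\wedge\bigvee_i y_i,\qquad
v=\bigvee_i\,(x\wedge Y_i).$$
Huhn's $n$-distributive law $D_n$ and Bergman's identity $E_n$ are
\begin{align*}
D_n:&\qquad u=v,\\
E_n:&\qquad (u\vee z)\wedge y_1\wedge y_2=(v\vee z)\wedge y_1\wedge y_2.
\end{align*}
\end{definition}

In \cite{Bergman}, $E_n$ is written $((D_n)\vee z)\wedge y_1\wedge y_2$.
Note that $v\leq u$ in every lattice.

The proof of the next lemma is one step of the classical proof of
Carath\'eodory's Theorem (on which see \cite{Eckhoff}).

\begin{lemma}[cf.\ {\cite[Lemma~3]{Bergman}}]\label{L.hold}
If $x,y_1,\dots,y_{n+1}\in\Conv(\R^n)$ and $y_1\wedge y_2\neq\emptyset$,
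then $u=v$.
\end{lemma}

\begin{proof}
It is enough to show that each $p\in\bigvee_i y_i$ lies in some $Y_k$.
This is clear if some $y_k$ is empty, so suppose none is.
Translate so that $0\in y_1\wedge y_2$; then every $Y_k$ contains $0$.

Write $p$ as a convex combination $\sum\lambda_iq_i$ with $q_i\in y_i$.
The $n{+}1$ vectors $q_i\in\R^n$ satisfy a nontrivial relation
$\sum c_iq_i=0$.
We may choose its sign so that $\sum c_i\geq 0$, and then some $c_i$ is
positive.
Let $s=\lambda_kc_k^{-1}$ be the least of the ratios $\lambda_ic_i^{-1}$
with $c_i>0$.
In the expression
$$\textstyle p=\sum_i\,(\lambda_i-sc_i)\,q_i,$$
the coefficients are nonnegative, their sum is at most $1$, and the
$k$th is zero.
So $p$ is a convex combination of $0$ and the $q_i$ with $i\neq k$,
whence $p\in Y_k$.
\end{proof}

\section{An example made of cones.}\label{S.example}

To violate $E_n$ with sets containing $0$, we need $y_1$ and $y_2$ to
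overlap beyond that point.
Bergman puts the overlap in the orthant containing $x$, where it makes
$v$ a nonzero segment that must then be kept under control.
We put it in the opposite orthant, where it contributes nothing to $v$.

\begin{lemma}\label{L.fail}
For $n\geq 1$, the identity $E_n$ fails in $\Cone(\R^{n+1})$, and the
identity $D_n$ fails in $\Conv(\R^n)$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_{n+1}$ be the standard basis of $\R^{n+1}$, let
$p=\sum e_i$ and $q=-e_1$, and take
\begin{equation}\label{e.example}
y_i=\{t\mid t_j\leq 0\text{ for all }j\neq i\},\qquad
x=\R_+\,p,\qquad z=\R_+\,(q-p).
\end{equation}
Since $e_i\in y_i$, we have $p\in\bigvee_i y_i$, so $u=x$.
Since $Y_i$ lies in the half-space $t_i\leq 0$, which meets $x$ only
at $0$, we have $v=\{0\}$.
Now $q$ lies in $y_1\wedge y_2$, and $q=p+(q-p)$ lies in $u\vee z$.
But $q=(-1,0,\dots,0)$ is not a multiple of $q-p=(-2,-1,\dots,-1)$, so
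it does not lie in $v\vee z=z$.
Hence $E_n$ fails.

Next replace $x$ and the $y_i$ by their intersections with the
hyperplane $P=\{t\mid\sum t_i=n{+}1\}$, an affine copy of $\R^n$.
The new $u$ contains $p$, which is the centroid of the points
$(n{+}1)e_i\in y_i\cap P$.
The new $v$ is contained both in $P$ and in the old $v=\{0\}$, so it is
empty.
Hence $D_n$ fails in $\Conv(P)\cong\Conv(\R^n)$.
\end{proof}

For $n=1$, the sets $y_1$ and $y_2$ of~(\ref{e.example}) are simply the
lower and left half-planes, while $x$ and $z$ are the rays through
$(1,1)$ and $(-2,-1)$.
Two features of the proof are inherited.
The second paragraph is a form of the familiar example of a simplex and
an interior point, and our $z$ is a conical counterpart of the segment
from $0$ to $2q-p$ used in \cite[proof of Lemma~6]{Bergman}.

\section{The varieties separated.}\label{S.main}

\begin{theorem}[{Bergman \cite[Theorem~8]{Bergman}}]\label{T.main}
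Let $n\geq 1$.
\begin{enumerate}
\item[\rm(i)] In $\Conv(\R^n)$, $E_n$ holds and $D_n$ fails.
\item[\rm(ii)] In $\Conv(\R^n)\pt$, $D_n$ holds and, when $n>1$,
$E_{n-1}$ fails.
\end{enumerate}
The second inclusion in\/ {\rm(\ref{e.chain})} is an equality, and all
the others are proper.
\end{theorem}

\begin{proof}
Lemma~\ref{L.hold} gives $D_n$ in $\Conv(\R^n)\pt$.
It also gives $E_n$ in $\Conv(\R^n)$, since either $u=v$, or
$y_1\wedge y_2$ is empty and so are both sides of $E_n$.
The two failures are Lemma~\ref{L.fail}.

So the third and later inclusions of~(\ref{e.chain}) are proper, as
witnessed in turn by $D_1,E_1,D_2,E_2,\dots$\,.
The first is proper because $\Conv(\R^0)\pt$ has one element and
$\Conv(\R^0)$ has two.
Finally, the join of two intervals containing $0$ is their union.
Thus $\Conv(\R^1)\pt$ is a sublattice of the power set of $\R$, which is
a direct power of $\Conv(\R^0)$, and the second inclusion is an equality.
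\end{proof}

\section{Three by-products.}\label{S.more}

At the end of \cite[\S6]{Bergman} it is asked whether, for $n>1$, the
variety $\V(\Cone(\R^n))$ differs from its two neighbors
in~(\ref{e.chain}).
Since our example consists of cones, Lemmas~\ref{L.embed}
and~\ref{L.fail} and Theorem~\ref{T.main}(i) answer this on one side.

\begin{corollary}\label{C.cone}
For $n>1$, $\V(\Conv(\R^{n-1}))$ is a proper subvariety of
$\V(\Cone(\R^n))$.\qed
\end{corollary}

The strictness criteria of \cite{Bergman} are used once more, in
Theorem~11 of that paper.
There one applies the operation
$(((-)\wedge z')\vee z)\wedge\bigwedge_i h_i$ to both sides of the dual
$n$-distributive law
\begin{equation}\label{e.dual}
\textstyle
h\vee\bigwedge_i h_i=\bigwedge_i\,(h\vee\bigwedge_{j\neq i}h_j)
\qquad(i,j=1,\dots,n{+}1),
\end{equation}
and must show that the resulting identity fails in $\Conv(\R^{n+1})\pt$.
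Our example does this too.
Keep the notation of~(\ref{e.example}), and put
$$\textstyle h_i=\{t\mid t_i\leq 0\},\qquad
h=\{t\mid\sum t_i\leq 0\},\qquad z'=x.$$
The left side of~(\ref{e.dual}) is $h$.
The right side is $\R^{n+1}$, because $\bigwedge_{j\neq i}h_j=y_i$
contains $e_i$, and $h+\R_+e_i=\R^{n+1}$.
Meeting these with $z'$ gives $\{0\}$ and $x$, and joining with $z$ then
gives $z$ and $x\vee z$.
As before, $q$ lies in the second of these sets and not in the first,
and $q\in\bigwedge_i h_i$.

Lastly, it is asked in \cite[\S14]{Bergman} whether the results of the
first six sections of that paper survive when $\R$ is replaced by an
ordered field or division ring, the setting of \cite{WS}.
For the theorem considered here they do.
The arguments above use only the ordered arithmetic of the scalars, and
the linear dependence of $n{+}1$ vectors in dimension $n$.
At no point are two scalars commuted; in particular, in
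Lemma~\ref{L.hold}, $s\leq\lambda_ic_i^{-1}$ gives $sc_i\leq\lambda_i$
on right multiplication by $c_i>0$.
Hence we have

\begin{corollary}\label{C.divring}
Theorem~\ref{T.main} and Corollary~\ref{C.cone} hold with $\R$ replaced
by any totally ordered division ring $K$, where $K^n$ is regarded as a
left vector space.\qed
\end{corollary}

\section{What remains.}\label{S.question}

We have not addressed the other half of Bergman's question on cones,
namely whether $\V(\Cone(\R^n))$ is properly contained in
$\V(\Conv(\R^n)\pt)$ for all $n>1$.
A new identity would be needed, since both lattices satisfy $D_n$ and
neither satisfies $E_{n-1}$.

\end{document}
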